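# Feller's tests at infinity for stable jump diffusions with variable skewness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller decided the behaviour of a one-dimensional diffusion at infinity by two integrals formed from its scale function and speed measure. Döring and Kyprianou found analogous tests for stable SDEs whose solutions are time-changed Lévy processes. We treat the general $\alpha$-stable jump diffusion on the line, in which both the intensity and the skewness of the noise depend on the position, so that no such time-change is available. For $\alpha=1$ this is the Cauchy-driven SDE with drift. For every $\alpha\in(0,2)$ and uniformly two-sided noise we give an explicit scale function and speed measure. We prove that Feller's two tests, together with a local condition that is automatic for regular coefficients, are necessary and sufficient for Feller explosion and for entrance from infinity. All four boundary types occur. Explosion is possible exactly for $\alpha<3/2$, and an entrance boundary exactly for $\alpha>1/2$. The proofs rest on a closed formula for the Green function, obtained from a Riemann–Hilbert problem.

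*MSC:* 60J76, 60G52, 60J50. *Keywords:* stable SDEs, explosion, entrance, scale function, Green function.

## 1. Introduction

A diffusion $dZ_t=b(Z_t)\,dt+a(Z_t)\,dB_t$ has a scale function $s$, with $s'=\exp(-\int 2b/a^2)$, and a speed measure $m(dx)=2\,dx/(a^2s')$. Feller [12] showed that $+\infty$ can be reached in finite time if and only if the first of the integrals

$$\int^{\infty}\big(s(\infty)-s(x)\big)\,m(dx),\qquad \int^{\infty}\big(s(x)-s(0)\big)\,m(dx)\tag{1.1}$$

is finite, and that the diffusion can enter from $+\infty$ if and only if the second is finite. The four combinations are the regular, exit, entrance and natural boundaries.

Döring and Kyprianou [10] took up this question for $dZ_t=\sigma(Z_{t-})\,dX_t$, with $\sigma>0$ and $X$ a one-dimensional $\alpha$-stable process. For two-sided jumps they found that infinity is approached by oscillating between $+\infty$ and $-\infty$. They obtained a test for explosion when $\alpha<1$, and tests for entrance when $\alpha=1$ and when $\alpha>1$. Their proofs depend on $Z$ being a time-change of $X$. They point out that Feller's analytic method seems to be blocked by the lack of explicit solutions to the integro-differential equations involved.

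Much of the later exact theory also concerns time-changes. Baguley, Döring and Kyprianou [1] characterised finiteness of the explosion time by means of thin sets. Foucart, Li and Zhou [13] and Baguley, Döring and Shi [2] treated entrance from $+\infty$ for time-changed Lévy processes. Beyond time-changes there are Lyapunov criteria for processes without negative jumps [17], and Osgood criteria for additive noise, which are sharp for monotone drifts [18]. For two-sided jumps that vary with the position, recurrence has been decided when the jump law is fixed on each half-line [5, 15, 19, 24], and there are sufficient conditions in more general settings [26]. We know of no counterpart of (1.1) for such processes.

In this article we prove one for the equation

$$dZ_t=\langle a(Z_{t-}),dX_t\rangle,\tag{1.2}$$

where $X$ is strictly $\alpha$-stable in $\mathbb R^d$ and $a:\mathbb R\to\mathbb R^d$. This describes all one-dimensional jump diffusions whose symbol is homogeneous of degree $\alpha$. Near a point $x$ the solution behaves like a stable process with scale $\sigma(x)$ and positivity parameter $\rho(x)$. The setting of [10] is that of constant $\rho$. We show that a variable $\rho$ plays the part of the drift in Feller's theory: it enters the scale function through an exponential of its integral. The three two-sided tests of [10] then become cases of the single pair (1.1).

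The analytic device is classical. Equations combining left and right fractional integrals with variable coefficients are solved by reduction to a Riemann–Hilbert problem, following Carleman and Sakalyuk; see [25, §30]. For $\alpha=1$ our process is the boundary trace of an obliquely reflected Brownian motion in a half-plane. There, Rogers [23] and Burdzy and Marshall [7] used the corresponding holomorphic function to decide whether a boundary point is hit, which by inversion amounts to a transience test; see also [6]. The contribution here is a positive formula for the Green function for all $\alpha$, and the boundary classification derived from it.

## 2. Main results

Fix $\alpha\in(0,2)$. Write $\hat\rho=1-\rho$ and $J_\alpha=\{\rho:\ \alpha\rho,\alpha\hat\rho\in(0,1)\}$. For $\rho\in J_\alpha$, let $L_\rho$ generate the stable process with characteristic exponent

$$|\xi|^\alpha e^{-i\theta\,\mathrm{sgn}\,\xi},\qquad \theta=\pi\alpha(\rho-\tfrac12).$$

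Its Lévy density is $\pi^{-1}\Gamma(1+\alpha)|z|^{-1-\alpha}$ times $\sin(\pi\alpha\rho)$ for $z>0$, and times $\sin(\pi\alpha\hat\rho)$ for $z<0$. For $\alpha=1$ it also has drift $\sin\theta$. We study

$$\mathcal Lu(x)=\sigma(x)^\alpha L_{\rho(x)}u(x).\tag{2.1}$$

Equation (1.2) has a generator of this form whenever each $\langle a(x),X\rangle$ has two-sided jumps. Every pair $(\sigma,\rho)$ arises with $d=2$. For $\alpha\ne1$, take two independent one-sided noises. For $\alpha=1$, the equation $dZ_t=b(Z_t)\,dt+a(Z_{t-})\,dC_t$, with $C$ a symmetric Cauchy process and $a>0$, corresponds to

$$\sigma=\sqrt{a^2+b^2},\qquad \rho=\tfrac12+\tfrac1\pi\arctan(b/a).$$

**Assumption A** (in force throughout). The function $\sigma$ is continuous and strictly positive, and $\rho:\mathbb R\to J_\alpha$ is locally Hölder continuous.

**Assumption B** (uniformly two-sided noise). The function $\rho$ takes its values in a compact subset of $J_\alpha$.

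Let $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$ be the one-point compactification. Write $\tau_I$ for the first exit time from $I$, $\tau_n=\tau_{(-n,n)}$ and $\zeta=\lim\tau_n$. A *solution* is a càdlàg process in $\overline{\mathbb R}$, with $Z_{\tau_n}\in\mathbb R$ and $Z_t=\infty$ for $t\ge\zeta$, such that

$$u(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\mathcal Lu(Z_s)\,ds$$

is a martingale for all $n$ and all $u\in C_b^\infty(\mathbb R)$.

**Proposition 2.1.** *For each starting point $x\in\mathbb R$ there is a solution, and its law $\mathrm P_x$ is unique. The family $(\mathrm P_x)$ is strong Markov.*

Put $\langle x\rangle=|x|\vee1$, and define

$$\omega(r)=\exp\Big(-\alpha\int_1^{r\vee1}\frac{\rho(y)-\rho(-y)}{y}\,dy\Big),$$

$$w(x)=\exp\Big(\alpha\ \mathrm{p.v.}\!\int_{\mathbb R}\rho(y)\Big(\frac1{y-x}-\frac y{1+y^2}\Big)dy\Big).$$

The *scale function* and the *speed measure* are

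$$S(r)=1+\int_1^r t^{\alpha-2}\omega(t)\,dt\quad(r\ge1),\qquad m(dx)=\frac{dx}{\sigma(x)^\alpha w(x)}.\tag{2.2}$$

With $\bar S(r)=S(\infty)-S(r)$, Feller's integrals are

$$\Sigma=\int_{\mathbb R}\bar S(\langle x\rangle)\,m(dx),\qquad N=\int_{\mathbb R}S(\langle x\rangle)\,m(dx).$$

A jump process can pass over small regions in which it would be slow. Such regions are detected by the local quantity

$$\kappa(x)=\int_0^{\langle x\rangle/4}t^{\alpha-1}\,\frac{m((x-t,x+t))}{\int_{x-t}^{x+t}dy/w(y)}\,dt .$$

The fraction is a weighted mean of $\sigma^{-\alpha}$. We write $\kappa\to0$ for convergence as $|x|\to\infty$. This condition can be dropped under a mild regularity assumption. Let $I(x)=(x-|x|/2,\,x+|x|/2)$.

**Assumption C.** At least one of the following holds.

- **(C1)** There is $c<\infty$ with $\sigma(y)\le c\,\sigma(x)$ whenever $1/2\le y/x\le2$.
- **(C2)** $\alpha>1$ and $\limsup_{|x|\to\infty}\operatorname{osc}_{I(x)}\rho<1-1/\alpha$.

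Under Assumption B, (C2) always holds if $\alpha\ge3/2$. It also holds if $\alpha>1$ and $\rho$ has limits at $\pm\infty$. Under (C1), $m$ may be replaced in $\Sigma$ and $N$ by $\sigma(x)^{-\alpha}\omega(|x|)^{-1}dx$, by (3.3) below. The tests then involve no singular integral.

### 2.1. Explosion and non-explosion

Following [10], we speak of *Feller explosion* if $\zeta\to0$ in $\mathrm P_x$-probability as $|x|\to\infty$. Weak continuity of $\zeta$ in the starting point, which is also required in [10], turns out to be a consequence.

**Theorem 2.2.** *Suppose Assumption B holds.*

1. *There is Feller explosion if and only if $\Sigma<\infty$ and $\kappa\to0$. In that case the law of $\zeta$ depends continuously on the starting point.*
2. *If $\Sigma<\infty$, then $\mathrm E_x\zeta<\infty$ for all $x$.*
3. *Suppose also Assumption C. If $\Sigma<\infty$, then $\kappa\to0$. If $\Sigma=\infty$, then $\zeta=\infty$ almost surely, for every starting point.*
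4. *Almost surely, $\limsup_{t\uparrow\zeta}Z_t=+\infty$ and $\liminf_{t\uparrow\zeta}Z_t=-\infty$.*

### 2.2. Entrance from infinity

An *extension* is a conservative Feller process on $\overline{\mathbb R}$ which, started from $x\in\mathbb R$ and stopped at $\zeta$, has law $\mathrm P_x$. It is *continuous* if $\infty$ is not a trap and, almost surely, there is no $t>0$ with $Z_{t-}=\infty\neq Z_t$. We call $\infty$ *enterable* if a continuous extension exists.

**Theorem 2.3.** *Suppose Assumption B holds.*

1. *The point $\infty$ is enterable if and only if $N<\infty$ and $\kappa\to0$. Under Assumption C, it is enterable if and only if $N<\infty$.*
2. *If $\infty$ is enterable, exactly one continuous extension spends zero time at $\infty$. It returns to $\infty$ if and only if $S(\infty)<\infty$.*
3. *Every continuous extension started from $\infty$ satisfies $\limsup_{t\downarrow0}Z_t=+\infty$ and $\liminf_{t\downarrow0}Z_t=-\infty$ almost surely, where the limits are taken over times with $Z_t\in\mathbb R$.*

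Thus Feller's table holds in its original form.

*Table 1. The boundary at infinity under Assumptions A, B and C.*

| $\Sigma$ | $N$ | Explodes | Enterable | Type | Occurs for |
|---|---|---|---|---|---|
| $<\infty$ | $<\infty$ | yes | yes | regular | $\alpha<3/2$ |
| $<\infty$ | $=\infty$ | yes | no | exit | $\alpha<3/2$ |
| $=\infty$ | $<\infty$ | no | yes | entrance | $\alpha>1/2$ |
| $=\infty$ | $=\infty$ | no | no | natural | all $\alpha$ |

For the last column, note that $r^{-\gamma}\le\omega(r)\le r^\gamma$ on $[1,\infty)$ for some $\gamma<\min(\alpha,2-\alpha)$. Hence $S(\infty)=\infty$ if $\alpha\ge3/2$, and $S(\infty)<\infty$ if $\alpha\le1/2$. The second example below realises all the listed cases.

### 2.3. Green function, examples and scope

The next result does not need Assumption B. For constant $\rho$, the Green function of an interval is known from [4, 16, 21].

**Theorem 2.4.** *Let $I=(a,b)$ be bounded, and put*

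$$w_I(v)=(b-v)^{-\alpha}\exp\Big(\alpha\ \mathrm{p.v.}\!\int_a^b\frac{\rho(y)}{y-v}\,dy\Big).$$

*For $x\in I$, the expected occupation measure of $Z$ before $\tau_I$ has density $G_I(x,y)=k_I(x,y)/(\sigma(y)^\alpha w_I(y))$, where*

$$\pi\Gamma(\alpha)\,k_I(x,y)=\begin{cases}\displaystyle\int_x^b\frac{(v-x)^{\alpha-1}}{v-y}\,\sin(\pi\alpha\hat\rho(v))\,w_I(v)\,dv,& y<x,\\[3mm] \displaystyle\int_a^x\frac{(x-v)^{\alpha-1}}{y-v}\,\sin(\pi\alpha\rho(v))\,w_I(v)\,dv,& y>x.\end{cases}\tag{2.3}$$

**Corollary 2.5.** *Suppose that $\alpha\ne1$ or that Assumption B holds. If $S(\infty)=\infty$, then $\zeta=\infty$ and $Z$ hits every open interval almost surely. If $S(\infty)<\infty$, then $Z$ spends finite expected time in each compact set.*

**Constant skewness.** Here $w$ is constant and $S'(r)=r^{\alpha-2}$. The integral $\int\sigma^{-\alpha}\langle x\rangle^{\alpha-1}dx$ of [10] corresponds to $\Sigma$ when $\alpha<1$ and to $N$ when $\alpha>1$. The logarithmic test of [10] corresponds to $N$ when $\alpha=1$. In addition, for $\alpha<1$ and under (C1), the boundary is regular exactly when $\int\sigma^{-\alpha}dx<\infty$.

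**Two half-lines.** Let $\rho(x)=\rho_\pm$ and $\sigma(x)=|x|^p$ for $\pm x\ge1$. Put $\delta=\alpha(1-\rho_++\rho_-)$, so that $S'(r)=r^{\delta-2}$. For $p\le1$ the boundary is natural. For $p>1$ it is

- entrance if $\delta\ge1$;
- exit if $\delta<1$ and $p\le1+(1-\delta)/\alpha$;
- regular otherwise.

One can have $\delta<1$ exactly when $\alpha<3/2$, and $\delta\geq1$ exactly when $\alpha>1/2$. In particular, a driftless equation with martingale noise can explode. The threshold $\delta=1$ for recurrence agrees with the one for oscillating random walks [15, 24].

**Cauchy noise with critical drift.** For large $|x|$ let $a(x)=|x|(\log|x|)^p$ and $b(x)=c\,a(x)\,\mathrm{sgn}(x)/\log|x|$. Then $\omega(r)\asymp(\log r)^{-2c/\pi}$. For $p\le2$ the boundary is natural. For $p>2$ it is entrance if $c\le\pi/2$. If $c>\pi/2$, it is exit for $2<p\le1+2c/\pi$ and regular for larger $p$.

**The condition on $\kappa$ is needed.** Let $\alpha\le1$ and $\rho\equiv1/2$. Let $\sigma^{-\alpha}$ be $(1+x^2)^{-1}$ plus continuous bumps of mass $2^{-n}$, supported within distance $e^{-4^n}$ of $2^n$. The integral tests of [10] are satisfied, but $\kappa(2^n)\to\infty$. So for $\alpha\le1$ and such irregular $\sigma$, the condition $\kappa\to0$ has to be added to those tests.

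**What is not covered.** We do not treat an additional drift when $\alpha\neq1$. Theorems 2.2 and 2.3 need Assumption B, which for $\alpha=1$ says that $b/a$ is bounded. It excludes one-sided noise, for which see [2, 10, 13].

### 2.4. Proof strategy

On boundary values of functions holomorphic in the upper half-plane, $L_\rho$ acts as a fractional derivative times $-e^{-i\theta}$. Hence $\mathcal Lu=-f$ becomes the boundary condition $\mathrm{Re}(e^{-i\theta}W)=f\sigma^{-\alpha}$ for a holomorphic function $W$, which can be solved explicitly. Rotating a contour makes the solution a positive kernel. The Schwarz–Pick lemma then gives two-sided estimates without any regularity of $\rho$ at infinity.

The estimates yield the explosion test directly. For entrance we construct the resolvent of the extension and apply the Hille–Yosida theorem. For the converse we use optional stopping in the recurrent case and excursion theory in the transient case.

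## 3. Skewness and holomorphic weights

Let $\mathbb H$ be the open upper half-plane. For any measurable $\rho:\mathbb R\to[0,1]$, with $\theta=\pi\alpha(\rho-\frac12)$, put

$$\Phi(z)=\exp\Big(\frac1\pi\int_{\mathbb R}\theta(y)\Big(\frac1{y-z}-\frac y{1+y^2}\Big)dy\Big),\qquad w(z)=|\Phi(z)|,\qquad z\in\mathbb H.$$

Then $\arg\Phi$ is the Poisson integral of $\theta$. Where $\rho$ is Hölder continuous, Privalov's theorem shows that $\Phi$ extends continuously to the boundary, with $\Phi(x)=w(x)e^{i\theta(x)}$ and $w(x)$ as in Section 2.

**Lemma 3.1.** *The following hold with constants depending only on $\alpha$.*

1. *$|\Phi'(z)/\Phi(z)|\le\alpha\operatorname{osc}(\rho)/\operatorname{Im}z$.*
2. *$w(it)\asymp\omega(t)$ for $t\ge1/4$.*
3. *If $\rho_1=\rho_2$ on $(x-r,x+r)$, then $w_1/w_2$ is comparable to a constant on the half-disc $|z-x|\le r/2$.*

*Proof.* The function $\log\Phi$ maps $\mathbb H$ into a horizontal strip of width $\pi\alpha\operatorname{osc}(\rho)$. The Schwarz–Pick lemma gives 1.

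For 2, write

$$\log w(it)=-\alpha\int_0^\infty\big(\rho(y)-\rho(-y)\big)\Big(\frac y{1+y^2}-\frac y{t^2+y^2}\Big)dy,$$

and note that the $L^1(0,\infty)$ norm of $y/(t^2+y^2)-\mathbf 1_{\{y>t\}}/y$ is finite and independent of $t$.

For 3, the values of $\log(w_1/w_2)$ at $z$ and at $x$ differ by at most

$$\alpha\int_{|y-x|\ge r}\frac{|z-x|}{|y-z||y-x|}\,dy\le2\alpha.\qquad\square$$

For the rest of this section suppose Assumption B. Fix $\gamma$ with $\alpha\operatorname{osc}(\rho)<\gamma<\min(\alpha,2-\alpha)$. Note that $\gamma<1$ and $\sup|\theta|<\pi/2$. Lemma 3.1 gives

$$\frac{w(x+is)}{w(x+it)}\le\Big(\frac st\vee\frac ts\Big)^\gamma,\qquad w(x+it)\asymp\omega(t)\quad\text{for }t\ge\langle x\rangle/4.\tag{3.1}$$

The first inequality also holds for $\omega(s)/\omega(t)$. With $q(r)=r^{\alpha-1}\omega(r)$, it follows that for $r\ge1$

$$q(r)\lesssim S(r)\wedge\bar S(r),\qquad S(2r)\asymp S(r),\qquad \bar S(2r)\asymp\bar S(r).\tag{3.2}$$

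If $J$ is an interval of length $t$ within distance $O(t)$ of $x$, then

$$\frac1t\int_Jw(y)^{\pm1}dy\asymp w(x+it)^{\pm1}.\tag{3.3}$$

Indeed, $\mathrm{Re}\,\Phi^{\pm1}\asymp w^{\pm1}$ is positive and harmonic, so it dominates the Poisson integral of its boundary values. This gives both upper bounds. The product of the two averages is at least $1$, which gives both lower bounds. This is the argument familiar from Helson–Szegő weights.

Define the local kernel

$$\ell(x,y)=\mathbf 1_{\{|x-y|<\langle x\rangle/4\}}\int_{|x-y|}^{\langle x\rangle/4}t^{\alpha-2}w(x+it)\,dt .$$

Fubini's theorem and (3.3) give

$$\int\ell(x,y)\,m(dy)\asymp\kappa(x),\qquad\int\ell(x,y)\,\frac{dy}{w(y)}\asymp\langle x\rangle^\alpha.\tag{3.4}$$

We shall use two kinds of test function. Fix $0\le g_0\in C_c^\infty(-1,1)$ with integral $1$. For $Y\ge2$ put

$$f_0=\sigma^\alpha w\,g_0,\qquad h_Y=\sigma^\alpha\mathbf 1_{[Y,2Y]}\Big/\int_Y^{2Y}\frac{dy}{w(y)}.$$

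Then $m(f_0)=m(h_Y)=1$. By (3.3) and (3.4),

$$\int\ell(x,y)h_Y(y)\,m(dy)\lesssim q(Y)\,\mathbf 1_{\{Y/2\le x\le3Y\}}.\tag{3.5}$$

**Lemma 3.2.** *Suppose Assumptions B and C, and let $A_r=\{r\le|y|<2r\}$. For large $r$,*

$$\sup_x\int_{A_r}\ell(x,y)\,m(dy)\lesssim q(r)\,m(A_r).$$

*Consequently $\kappa\to0$ if $\Sigma<\infty$ or $N<\infty$.*

*Proof.* Only points with $|x|\asymp r$ contribute. Under (C1), the integral is $\lesssim\sigma(r\,\mathrm{sgn}\,x)^{-\alpha}r^\alpha$ by (3.4). This is $\lesssim q(r)m(A_r)$ by (3.3).

Under (C2), choose $\gamma'<\alpha-1$ with $\alpha\operatorname{osc}_{I(x)}\rho\le\gamma'$ for large $|x|$. Replace $\rho$ by the constant $\rho(x)$ outside $I(x)$, and apply parts 1 and 3 of Lemma 3.1. This gives $w(x+it)\lesssim\omega(r)(r/t)^{\gamma'}$ for $t\le|x|/4$. Hence $\ell(x,y)\lesssim q(r)$.

Finally, by (3.2), $q(r)m(A_r)$ is at most a constant times the contribution of $A_r$ to either $\Sigma$ or $N$. Now use (3.4). ∎

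## 4. Fundamental kernels

### 4.1. Fractional integration in the half-plane

For $W$ holomorphic in $\mathbb H$, put

$$\mathcal IW(z)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}W(z+it)\,dt.$$

**Lemma 4.1.** *Suppose that $\sup_{z\in\mathbb H}\int_0^\infty t^{\alpha-1}|W(z+it)|\,dt<\infty$, that $\mathcal IW$ extends continuously to $\mathbb R$, and that $W$ extends continuously to an open interval $I$. Put*

$$u=\mathrm{Re}\,\mathcal IW\ \text{ on }\mathbb R,\qquad f=\sigma^\alpha\,\mathrm{Re}(e^{-i\theta}W)\ \text{ on }I.$$

*Then, for every solution, $u(Z_t)+\int_0^tf(Z_s)\,ds$ stopped on leaving any compact subinterval of $I$ is a martingale.*

*Proof.* Let $F$ be bounded and holomorphic on $\{\operatorname{Im}z>-\varepsilon\}$. We claim that for each constant $\rho\in J_\alpha$,

$$L_\rho F(x)=\frac{e^{-i\theta}}{\Gamma(2-\alpha)}\int_0^\infty t^{1-\alpha}F''(x+it)\,dt.\tag{4.1}$$

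For $F(z)=e^{i\xi z}$ with $\xi\ge0$, both sides equal $-e^{-i\theta}\xi^\alpha e^{i\xi x}$. The function $F(z)(1-i\eta(z+i\varepsilon))^{-2}$, $\eta>0$, is a Fourier integral of such exponentials with exponentially decaying density, so it satisfies (4.1). Let $\eta\downarrow0$, using Cauchy's estimates and dominated convergence. This proves (4.1).

The hypothesis and the mean value property give $|W(z)|\lesssim(\operatorname{Im}z)^{-\alpha}$. Hence $|W'(z)|\lesssim(\operatorname{Im}z)^{-\alpha-1}$ and $|W''(z)|\lesssim(\operatorname{Im}z)^{-\alpha-2}$. Apply (4.1) to $F=\mathcal IW(\cdot+i\varepsilon)$. Fubini's theorem, the beta integral and integration by parts give

$$L_\rho F(x)=e^{-i\theta}\int_0^\infty r\,W''(x+i\varepsilon+ir)\,dr=-e^{-i\theta}W(x+i\varepsilon).$$

So $u_\varepsilon=\mathrm{Re}\,\mathcal IW(\cdot+i\varepsilon)$ lies in $C_b^\infty$ and satisfies $\mathcal Lu_\varepsilon=-\sigma^\alpha\mathrm{Re}(e^{-i\theta}W(\cdot+i\varepsilon))$. As $\varepsilon\downarrow0$, $u_\varepsilon\to u$ boundedly and $\mathcal Lu_\varepsilon\to-f$ locally uniformly on $I$. ∎

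We shall rotate the path of integration onto the real axis. If $W$ has only integrable singularities on the chosen half-line, and large arcs contribute nothing, Cauchy's theorem gives

$$\mathcal IW(x)=\frac{e^{\mp i\pi\alpha/2}}{\Gamma(\alpha)}\int_{\pm(v-x)>0}|v-x|^{\alpha-1}W(v)\,dv.\tag{4.2}$$

We also record that

$$\mathrm{Re}\big(ie^{i\theta-i\pi\alpha/2}\big)=\sin(\pi\alpha\hat\rho),\qquad\mathrm{Re}\big(ie^{i\theta+i\pi\alpha/2}\big)=-\sin(\pi\alpha\rho).\tag{4.3}$$

Write $p_y(z)=i/(\pi(z-y))$. For $g\in C_c^\infty(\mathbb R)$, the function $\int p_y\,g(y)\,dy$ is continuous on $\overline{\mathbb H}$ and has real part $g$ on $\mathbb R$.

### 4.2. Bounded intervals

*Proof of Theorem 2.4.* The argument applies to any solution and does not use the Markov property. First take $\psi\in C_b^\infty$, nonnegative, zero near $\bar I$ and equal to $1$ far to the right. Then $\inf_I\mathcal L\psi>0$, so $\mathrm E_x\tau_I$ is bounded in $x$.

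Let $\rho_I$ equal $0$ on $(-\infty,a]$, $\rho$ on $I$, and $1$ on $[b,\infty)$. Let $\Phi_I$ be the associated function. Up to a constant factor,

$$\Phi_I(z)=(b-z)^{-\alpha}\exp\Big(\alpha\int_a^b\frac{\rho(y)}{y-z}\,dy\Big).$$

So $|\Phi_I|$ is a constant multiple of $w_I$ on $I$. The constant cancels in $G_I$, and we ignore it. The function $\Phi_I$ has the following properties.

- It is continuous on $\overline{\mathbb H}\setminus\{a,b\}$, and it is $O(|z|^{-\alpha})$ at infinity.
- It is $O(|z-a|^{-\alpha\rho(a)})$ near $a$ and $O(|z-b|^{-\alpha\hat\rho(b)})$ near $b$. Both exponents are less than $\min(1,\alpha)$.
- Its argument is $\theta$ on $I$, $\pi\alpha/2$ on $(b,\infty)$, and $-\pi\alpha/2$ on $(-\infty,a)$.

For $g\in C_c^\infty(I)$ put $W=\Phi_I\int p_y\,g(y)\,dy$. For some $\beta<\alpha$ we have $|W(z+it)|\lesssim t^{-\beta}\wedge t^{-1-\alpha}$, uniformly in $z\in\overline{\mathbb H}$. So Lemma 4.1 applies, with $f=\sigma^\alpha w_Ig$.

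On $(b,\infty)$ the function $e^{-i\pi\alpha/2}W$ is purely imaginary. By (4.2), $u=0$ on $[b,\infty)$. In the same way, $u=0$ on $(-\infty,a]$. Exhaust $I$ by compact intervals. By quasi-left-continuity [11, Theorem 4.3.12], their exit times increase to $\tau_I$, and the values of $u$ at the exit positions tend to $0$. Therefore

$$\mathrm E_x\int_0^{\tau_I}(\sigma^\alpha w_Ig)(Z_t)\,dt=u(x)=\int\mathrm{Re}\,\mathcal I(\Phi_Ip_y)(x)\,g(y)\,dy .$$

Now use (4.2) along the half-line that does not contain $y$, and then (4.3). The part of the half-line outside $I$ contributes nothing to the real part. We obtain

$$\mathrm{Re}\,\mathcal I(\Phi_Ip_y)(x)=k_I(x,y),\tag{4.4}$$

with $k_I$ as in (2.3). Since $g$ is arbitrary, the theorem follows. ∎

Proposition 2.1 is deduced from this in the Appendix, and we use it from now on. Let $P_t$, $U_\lambda$ and $G=U_0$ be the semigroup, resolvent and potential operator of $Z$ killed at $\zeta$.

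Under Assumption B, restrict the integrals in (2.3) to $|v-x|<|x|/4$ and split them dyadically. Lemma 3.1(3) and (3.3) then give

$$G_{I(x)}(x,y)\,dy\gtrsim\ell(x,y)\,m(dy),\qquad|x|\ge1.\tag{4.5}$$

*Proof of Corollary 2.5.* In both cases $\sup|\theta|<\pi/2$. Let $\Phi_n$ and $k_n$ correspond to $I=(-n,n)$, with $\Phi_n$ normalised as in Section 3. Then $\Phi_n\to\Phi$ locally uniformly on $\overline{\mathbb H}$.

Keep $x$ and $y$ in a fixed compact set. By Lemma 3.1(1), uniformly in $n$,

$$(\Phi_np_y)(x+it)=\frac{\Phi_n(it)}{\pi t}\big(1+O(1/t)\big).$$

The contributions of the two outer half-lines to $\arg\Phi_n(it)$ cancel, so $|\arg\Phi_n(it)|\le\sup|\theta|$. Hence the real part of the displayed quantity is comparable to $|\Phi_n(it)|/t$ for $t\ge t_0$, with $t_0$ independent of $n$. By Lemma 3.1(2),

$$|\Phi_n(it)|\asymp\omega(t\wedge n)\,(1\wedge n/t)^\alpha.$$

It follows from (4.4) that, for large $n$,

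$$cS(n)-e(x,y)\le k_n(x,y)\le CS(n)+e(x,y),\qquad e(x,y)=C+C\int_0^{t_0}\frac{t^{\alpha-1}dt}{|x-y|+t}.$$

The function $e(x,\cdot)$ is locally integrable. Let $n\to\infty$. If $S(\infty)<\infty$, then $G(x,\cdot)$ is finite on compact sets. If $S(\infty)=\infty$, then $G(x,A)=\infty$ for every set $A$ of positive Lebesgue measure, and Lemma A.1 applies. ∎

### 4.3. The whole line

**From here to the Appendix, Assumption B is in force.** Put $\mathcal D=\{\sigma^\alpha wg:g\in C_c^\infty(\mathbb R)\}$. For bounded Borel $h$ with compact support, let

$$V_h=\int p_y\,h(y)\,m(dy).$$

Then $V_h(z)=O(|z|^{-j})$ at infinity with $j=1$, and with $j=2$ if $m(h)=0$. On bounded sets, $|V_h(z)|\lesssim1+\log^+(1/\operatorname{Im}z)$. For $z=x+is$ and $r=\langle x\rangle+s$, (3.1) and $\gamma<\alpha$ give

$$\int_0^\infty t^{\alpha-1}|\Phi V_h|(z+it)\,dt\lesssim\int_r^\infty t^{\alpha-1-j}\omega(t)\,dt.\tag{4.6}$$

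The right side is finite for $j=1$ if $S(\infty)<\infty$. It is always finite for $j=2$, because $\alpha+\gamma<2$.

In either case, dominated convergence shows that $\mathcal I(\Phi V_h)$ is continuous on $\overline{\mathbb H}$ and vanishes at infinity. If $h\in\mathcal D$, Lemma 4.1 applies with $I=\mathbb R$ and $f=h$. Large arcs are negligible in (4.2). Indeed, $w(z)\lesssim\omega(|z|)(|z|/\operatorname{Im}z)^\gamma$ for $|z|\ge1$ with $\gamma<1$, and $r^{\alpha-j}\omega(r)\to0$.

**Lemma 4.2.** *Suppose $S(\infty)<\infty$. Then $G(x,dy)=k(x,y)\,m(dy)$, where $k$ is given by (2.3) with $a=-\infty$, $b=+\infty$ and $w$ in place of $w_I$. Moreover,*

$$k(x,y)\asymp\ell(x,y)+\bar S(\langle x\rangle\vee\langle y\rangle).\tag{4.7}$$

*For bounded $h$ with compact support, $Gh\in C_0(\mathbb R)$ and $Gh(x)/Gf_0(x)\to m(h)$ as $|x|\to\infty$.*

*Proof.* For $h\in\mathcal D$, stop the martingale of Lemma 4.1 at $\tau_n$ and let $n\to\infty$. This gives $Gh=\mathrm{Re}\,\mathcal I(\Phi V_h)$. The formula for $k$ follows as in (4.4). The identity then holds for all bounded $h$ with compact support, so $Gh\in C_0$.

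Put $d=|x-y|$ and split the integral defining $k$ dyadically. By (3.3),

$$k(x,y)\asymp\int_0^\infty\frac{t^{\alpha-1}w(x+it)}{d+t}\,dt\asymp\int_d^\infty t^{\alpha-2}w(x+it)\,dt.$$

The second step uses (3.1) and $\gamma<\alpha$. Since $d\vee(\langle x\rangle/4)\asymp\langle x\rangle\vee\langle y\rangle$, we obtain (4.7).

Finally, $y$ enters the formula for $k$ only through the factor $1/|v-y|$, where $|v|\ge|x|$ when $|x|$ is large. So $k(x,y)/k(x,y')\to1$ as $|x|\to\infty$, uniformly for $y,y'$ in compact sets. ∎

In the recurrent case we use a compensated kernel:

$$k^*(x,y)=\mathrm{Re}\,\mathcal I\big(\Phi\,(p_y-V_{f_0})\big)(x),\qquad G^*h(x)=\int k^*(x,y)h(y)\,m(dy).$$

**Lemma 4.3.** *Suppose $S(\infty)=\infty$.*

1. *$|k^*(x,y)|\lesssim\ell(x,y)+S(\langle y\rangle)$.*
2. *There is $c>0$ such that, for every $R\ge1$ and some $C_R$,*
$$k^*(x,y)\le C_R-cS(|y|)\qquad\text{for }|x|\le R,\ |y|\ge4(R+1).$$
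3. *If $h$ is bounded with compact support, then $G^*h\in C_0(\mathbb R)$. If $h\in\mathcal D$, then $G^*h(Z_t)+\int_0^t(h-m(h)f_0)(Z_s)\,ds$ is a martingale.*

*Proof.* 1. Put $X=\langle x\rangle$, $Y=\langle y\rangle$ and $d=|x-y|$. We have $|p_y(z)-V_{f_0}(z)|\lesssim Y/(|z-y|(1+|z|))$. Therefore

$$|k^*(x,y)|\lesssim\int_0^\infty\frac{Y\,t^{\alpha-1}w(x+it)}{(d+t)(X+t)}\,dt.$$

For $t\ge X/4$ we have $d+t\gtrsim Y+t$. As $\alpha+\gamma<2$, this range contributes at most a constant times

$$\int_{1/4}^\infty\frac{Y\,t^{\alpha-2}\omega(t)}{Y+t}\,dt\lesssim S(Y)+q(Y)\lesssim S(Y).$$

Now consider $t\le X/4$. If $d<X/4$, then $Y\asymp X$ and the contribution is $\lesssim\ell(x,y)+q(Y)$. If $d\ge X/4$, then $d\gtrsim X\vee Y$ and the contribution is $\lesssim q(X)Y/(X\vee Y)$. For $X\le Y$ this is $\lesssim S(Y)$ by (3.2). For $X>Y$ it is $\lesssim q(Y)$, again because $\alpha+\gamma<2$.

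2. Let $y\geq4(R+1)$ and $y_0=R+1$; negative $y$ is symmetric. By (4.2) and (4.3),

$$k^*(x,y_0)-k^*(x,y)=\frac1{\pi\Gamma(\alpha)}\int_{-\infty}^x\frac{(x-v)^{\alpha-1}(y-y_0)}{(y-v)(y_0-v)}\,\sin(\pi\alpha\rho(v))\,w(v)\,dv .$$

The integrand is positive. On $[-y,-2y_0]$ it is $\gtrsim|v|^{\alpha-2}w(v)$, with a constant independent of $R$. By (3.2) and (3.3), the integral is at least $cS(y)-C_R$. By part 1, $|k^*(x,y_0)|\le C_R$.

3. By Fubini's theorem, $G^*h=\mathrm{Re}\,\mathcal I(\Phi V_{h-m(h)f_0})$. Apply (4.6) with $j=2$ and Lemma 4.1, recalling that $\zeta=\infty$. ∎

## 5. Entrance from infinity, the recurrent case

We prove parts 1 and 2 of Theorem 2.3 when $S(\infty)=\infty$. The statement under Assumption C follows from Lemma 3.2, here and in Section 7. The resolvent of an extension is denoted by $\bar U_\lambda$. Since $\zeta=\infty$, we have $\bar U_\lambda f=U_\lambda f$ on $\mathbb R$. By continuity there is therefore at most one extension, and it never reaches $\infty$ from $\mathbb R$.

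### Proof of necessity

Suppose a continuous extension exists. A Feller process can leave a holding point only by a jump, so $\infty$ is left immediately. Hence $Z_t\in\mathbb R$ for all $t>0$, from every starting point.

*Step 1: $N<\infty$.* The function $\bar U_1f_0$ is continuous and strictly positive on the compact space $\overline{\mathbb R}$. Let $T$ be the entrance time of $[-1,1]$. Since $U_1f_0(x)\le\|f_0\|\,\mathrm E_xe^{-T}$, we have $\inf_x\mathrm E_xe^{-T}>0$. The Markov property then gives $M:=\sup_x\mathrm E_xT<\infty$.

By Lemma 4.3(2), there is $R>1$ with $k^*(x,y)\le-\frac c2S(|y|)$ for $|x|\le1$ and $|y|\ge R$. Let $h\in\mathcal D$ satisfy $0\le h\le\mathbf 1_{\{|y|>R\}}$. Optional stopping gives

$$G^*h(x)+\frac c2\int S(|y|)h(y)\,m(dy)\le G^*h(x)-\mathrm E_xG^*h(Z_T)=\mathrm E_x\int_0^Th(Z_t)\,dt\le M.$$

Let $|x|\to\infty$, so that $G^*h(x)\to0$. Then let $h$ increase to $\mathbf 1_{\{|y|>R\}}$. This shows $N<\infty$.

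*Step 2: $\kappa\to0$.* Take $\chi_R\in C(\overline{\mathbb R})$, decreasing in $R$, with $\mathbf 1_{\{|y|\ge R+1\}}\le\chi_R\le\mathbf 1_{\{|y|>R\}}$. No time is spent at $\infty$, so $\bar U_1\chi_R\downarrow0$ pointwise. By Dini's theorem the convergence is uniform.

Given $\varepsilon\in(0,1)$, it follows that for large $|x|$ the $1$-resolvent $U^I_1$ of $Z$ killed on leaving $I=I(x)$ satisfies $U_1^I1\le\varepsilon$. From $G_I1=U_1^I1+U^I_1G_I1$ and boundedness of $G_I1$, we get $G_I1\le\varepsilon/(1-\varepsilon)$. By (4.5) and (3.4), $\kappa(x)\lesssim G_I1(x)$. ∎

### Proof of sufficiency

Suppose $N<\infty$ and $\kappa\to0$. Then $m$ is finite. Lemma 4.3(1) and (3.4) give

$$\sup_x\int_{|y|>R}|k^*(x,y)|\,m(dy)\lesssim\sup_{|x|\ge R/2}\kappa(x)+\int_{|y|>R}S(|y|)\,m(dy)\longrightarrow0\quad(R\to\infty).\tag{5.1}$$

So $G^*$ maps bounded Borel functions into $C_0(\mathbb R)$. By Lemma 4.3(3) and bounded convergence, every bounded Borel $h$ satisfies

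$$P_tG^*h-G^*h=-\int_0^tP_s\big(h-m(h)f_0\big)\,ds.\tag{5.2}$$

Taking Laplace transforms,

$$G^*h-\lambda U_\lambda G^*h=U_\lambda\big(h-m(h)f_0\big).\tag{5.3}$$

*Step 1: the resolvent extends to $\overline{\mathbb R}$.* Let $f$ be bounded. Put $h=f-\lambda U_\lambda f$ and $v=U_\lambda f-G^*h$. By (5.2),

$$P_tv-v=-m(h)\int_0^tP_sf_0\,ds.$$

The left side is bounded in $t$, while $Gf_0=\infty$. Hence $m(h)=0$ and $P_tv=v$. By Lemma A.1, $v$ is constant. Thus $U_\lambda f=G^*h+\text{const}$ extends continuously to $\overline{\mathbb R}$. This defines a Markov resolvent $\bar U_\lambda$ on $C(\overline{\mathbb R})$.

*Step 2: strong continuity.* It suffices to show that $\lambda\bar U_\lambda f\to f$ pointwise as $\lambda\to\infty$, for all $f\in C(\overline{\mathbb R})$. The range of $\bar U_\lambda$ is then dense by the Hahn–Banach theorem, and the Hille–Yosida theorem gives a Feller semigroup.

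On $\mathbb R$ the convergence follows from right-continuity of paths. Let $\nu$ be a weak limit point of $\lambda\bar U_\lambda(\infty,\cdot)$. By (5.3), $\lambda\bar U_\lambda G^*h_Y\to G^*h_Y$ uniformly. Hence

$$\nu(G^*h_Y)=G^*h_Y(\infty)=0.$$

By Lemma 4.3(1) and (3.5), $|G^*h_Y|\lesssim S(Y)$. By Lemma 4.3(2), $\limsup_{Y\to\infty}G^*h_Y(x)/S(Y)\le-c$ for each $x\in\mathbb R$. Fatou's lemma gives $0\le-c\,\nu(\mathbb R)$. So $\nu=\delta_\infty$.

*Step 3: the extension is continuous.* Started in $\mathbb R$, the Feller process has the same resolvent as $Z$, so it is an extension. Apply (5.3) with $h=\mathbf 1_{\{|y|>R\}}$. By (5.1), $\|U_\lambda h\|\to0$ as $R\to\infty$. Hence $\bar U_\lambda(\infty,\{\infty\})=0$. Started from $\infty$, the process is therefore in $\mathbb R$ at arbitrarily small times. After such a time it evolves as $Z$, which does not explode. ∎

## 6. Explosion

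We prove parts 1–3 of Theorem 2.2. If $S(\infty)=\infty$, then $\Sigma=\infty$, and $\zeta=\infty$ by Corollary 2.5. So assume $S(\infty)<\infty$.

### Sufficiency

By (4.7) and (3.4), $\mathrm E_x\zeta=G1(x)\lesssim\kappa(x)+\Sigma$. This proves part 2. If $\Sigma<\infty$ and $\kappa\to0$, then

$$\big\|G\mathbf 1_{\{|y|>R\}}\big\|\lesssim\sup_{|x|\ge R/2}\kappa(x)+\int_{|y|>R}\bar S(|y|)\,m(dy)\longrightarrow0\quad(R\to\infty).$$

With Lemma 4.2, it follows that $G$ maps bounded Borel functions into $C_0(\mathbb R)$. So does $U_\lambda=G(1-\lambda U_\lambda)$. Therefore

$$u_\lambda(x):=\mathrm E_xe^{-\lambda\zeta}=1-\lambda U_\lambda1(x)$$

is continuous and tends to $1$ at infinity. This gives Feller explosion and weak continuity of $\zeta$.

### Necessity

Let $0\le f\le1$ have compact support and $m(f)>0$. Put $A=\int_0^\zeta f(Z_t)\,dt\le\zeta$. Kac's moment formula gives $\mathrm E_xA^2\le2\|Gf\|\,Gf(x)$. By the Paley–Zygmund inequality,

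$$\mathrm P_x\big(\zeta\ge\tfrac12Gf(x)\big)\ge\frac{Gf(x)}{8\|Gf\|}.\tag{6.1}$$

Suppose there is Feller explosion. Given $\varepsilon>0$, choose $R$ such that $\mathrm P_x(\zeta\ge\varepsilon)<1/16$ for $|x|\ge R$. Let $f=\mathbf 1_{\{R<|y|<R'\}}$. By the strong Markov property, $\|Gf\|=\sup_{|x|\ge R}Gf(x)$. Apply (6.1) at a point with $|x|\ge R$ and $Gf(x)\ge\|Gf\|/2$. This gives $\|Gf\|<4\varepsilon$.

Letting $R'\to\infty$, we obtain $\|G\mathbf 1_{\{|y|>R\}}\|\le4\varepsilon$. The lower bound in (4.7), used at $x=0$, gives $\Sigma<\infty$. Used at $|x|>2R$, it gives $\kappa(x)\lesssim\varepsilon$. This proves part 1.

### Almost sure non-explosion

Suppose Assumption C. The first claim of part 3 is Lemma 3.2. Let $\Sigma=\infty$, and put

$$f_n=\mathbf 1_{\{|y|<2^n\}},\qquad\Sigma_n=\int f_n(y)\bar S(\langle y\rangle)\,m(dy).$$

Sum Lemma 3.2 over dyadic annuli, and use (3.2) and (4.7). This gives

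$$\|Gf_n\|\le C(1+\Sigma_n),\qquad Gf_n(x)\ge c\,\Sigma_n-C_x,$$

with $c$ and $C$ independent of $x$ and $n$. Since $\Sigma_n\to\infty$, (6.1) yields $\inf_x\mathrm P_x(\zeta=\infty)>0$. By Lévy's zero–one law,

$$\mathrm P_{Z_{\tau_n}}(\zeta=\infty)=\mathrm P_x(\zeta=\infty\mid\mathcal F_{\tau_n})\longrightarrow\mathbf 1_{\{\zeta=\infty\}}.$$

So $\zeta=\infty$ almost surely. ∎

## 7. Entrance from infinity, the transient case

We prove parts 1 and 2 of Theorem 2.3 when $S(\infty)<\infty$. Now $N<\infty$ means that $m$ is finite, and it implies $\Sigma<\infty$. Every extension satisfies

$$\bar U_\lambda f(x)=U_\lambda f(x)+u_\lambda(x)\,\bar U_\lambda f(\infty),\qquad x\in\mathbb R.\tag{7.1}$$

Consider an extension for which $\infty$ is not a trap. Choose $0\le f\in C_c(\mathbb R)$ with $\bar U_1f(\infty)>0$. Since $U_1f\le Gf\in C_0$, continuity of (7.1) at $\infty$ forces $u_1(x)\to1$ as $|x|\to\infty$. So there is Feller explosion. In particular $\kappa\to0$, and $\infty$ is regular for itself.

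We use the following facts about the Itô measure $\mathbf n$ of excursions $e$ away from $\infty$; see [3, Chapter III].

- The measure $\mathbf n$ is strong Markov with the transition function of $Z$, and $\mathbf n(1-e^{-\zeta})<\infty$, where $\zeta$ is the lifetime of $e$.
- For $\lambda>0$, the restriction of $\bar U_\lambda(\infty,\cdot)$ to $\mathbb R$ is a positive multiple of the measure $\mu_\lambda$ defined by $\mu_\lambda(f)=\mathbf n\int_0^\zeta e^{-\lambda s}f(e_s)\,ds$.
- The extension is continuous if and only if the measure $j=\mathbf n(e_0\in\cdot\,,\,e_0\in\mathbb R)$ vanishes.

Write $\mu=\mu_0$. The Markov property gives

$$\mu=\mu_\lambda+\lambda\mu_\lambda G=\mu_\lambda+\lambda\mu U_\lambda,\qquad\mu(u_1)=\mathbf n(1-e^{-\zeta})<\infty.\tag{7.2}$$

**Lemma 7.1.** *There is $c\in[0,\infty)$ with $\mu=c\,m+jG$.*

*Proof.* The excursions with $e_0\in\mathbb R$ contribute $jG$. Let $\mathbf n'$ be the restriction of $\mathbf n$ to $\{e_0=\infty\}$, and let $\mu'$ be its occupation measure. Let $T_R$ be the entrance time of $[-R,R]$. Then $\mathbf n(T_R<\infty)<\infty$, because the extension has càdlàg paths. For bounded $f$ with compact support and all large $R$,

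$$\mu'(f)=\mathbf n'\big(Gf(e_{T_R});\,T_R<\infty\big)<\infty.$$

Given $\varepsilon>0$, Lemma 4.2 provides $R_1$ such that $|Gf-m(f)Gf_0|\le\varepsilon\,Gf_0$ outside $[-R_1,R_1]$. Hence

$$|\mu'(f)-m(f)\mu'(f_0)|\le\varepsilon\mu'(f_0)+C\,\mathbf n'\big(T_{R_1}<\infty,\ |e_{T_R}|\le R_1\big).$$

Under $\mathbf n'$ we have $T_R\downarrow0$ and $e_{T_R}\to\infty$ as $R\to\infty$. So the last term tends to $0$ by dominated convergence. Thus $\mu'=\mu'(f_0)\,m$. ∎

### Proof of necessity and uniqueness

For a continuous extension, $j=0$ and $\mu=c\,m$ with $c>0$. By (7.2), $m(u_1)<\infty$. Since $u_1\to1$ at infinity, $m$ is finite. We have already seen that $\kappa\to0$.

Put $m_\lambda=m-\lambda mU_\lambda$. By (7.2), $\mu_\lambda=c\,m_\lambda$. If no time is spent at $\infty$, then necessarily

$$\bar U_\lambda f(\infty)=\frac{m_\lambda(f)}{\lambda\,m_\lambda(1)}.\tag{7.3}$$

Together with (7.1), this determines the extension. ∎

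### Proof of sufficiency

Suppose $m$ is finite and $\kappa\to0$. By Section 6, $G$ and $U_\lambda$ map bounded functions into $C_0(\mathbb R)$. We define $\bar U_\lambda$ by (7.1) and (7.3). This is the usual formula for a one-point extension; compare [14, 22].

*Step 1: $\bar U_\lambda$ is a Markov resolvent on $C(\overline{\mathbb R})$.* For bounded $f\ge0$ we have $\lambda GU_\lambda f\le Gf$. Take $f$ with compact support, divide by $Gf_0(x)$, and let $|x|\to\infty$. Lemma 4.2, applied to truncations of $U_\lambda f$, gives $\lambda m(U_\lambda f)\le m(f)$. So $m_\lambda$ is a positive measure, of mass $m(u_\lambda)>0$.

The resolvent equation for $U_\lambda$ gives

$$m_\lambda-m_\eta=(\eta-\lambda)\,m_\lambda U_\eta,\qquad u_\lambda-u_\eta=(\eta-\lambda)\,U_\lambda u_\eta,$$

$$\eta\,m_\eta(1)-\lambda\,m_\lambda(1)=(\eta-\lambda)\,m_\lambda(u_\eta).$$

Substituting these into (7.1) and (7.3) verifies the resolvent equation for $\bar U_\lambda$.

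*Step 2: strong continuity.* For bounded $h$ we have $m_\lambda(Gh)=m(U_\lambda h)$, and hence

$$m_\lambda(h+\lambda Gh)=m(h).\tag{7.4}$$

Consequently,

$$Gh=\bar U_\lambda(h+\lambda Gh)\quad\text{on }\overline{\mathbb R},\qquad\text{if }m(h)=0.\tag{7.5}$$

Let $\nu$ be a weak limit point of $\lambda\bar U_\lambda(\infty,\cdot)$ as $\lambda\to\infty$. By (7.5) with $h=f_0-h_Y$, we have $\nu(Gf_0)=\nu(Gh_Y)$. By (4.7), (3.5) and (3.2),

$$Gh_Y(x)\lesssim\bar S(\langle x\rangle\vee Y)\lesssim Gf_0(x).\tag{7.6}$$

In particular $\|Gh_Y\|\to0$ as $Y\to\infty$. So $\nu(Gf_0)=0$, and $\nu=\delta_\infty$ because $Gf_0>0$ on $\mathbb R$. At points of $\mathbb R$, the convergence $\lambda\bar U_\lambda f\to f$ follows from (7.1). As in Section 5, we obtain a Feller process $\bar Z$. By (7.3) it spends zero time at $\infty$.

*Step 3: $\bar Z$ is an extension.* By (7.5), $Gh(\bar Z_t)+\int_0^th(\bar Z_s)\,ds$ is a martingale whenever $m(h)=0$. Let $f\ge0$ be bounded with compact support. Take $h=f-m(f)h_Y$ with $Y>n$, stop at $\tau_n$, and let $Y\to\infty$. We find that

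$$Gf(\bar Z_{t\wedge\tau_n})+\int_0^{t\wedge\tau_n}f(\bar Z_s)\,ds$$

is a martingale. The choice $f=\mathbf 1_{[-n,n]}$ shows $\tau_n<\infty$. Letting $t\to\infty$ and then $n\to\infty$, we see that $\bar Z$ killed at $\zeta$ has potential operator $G$. A bounded potential operator determines the resolvent, so the killed process has the law of $Z$. By quasi-left-continuity, $\bar Z_\zeta=\infty$.

*Step 4: the extension is continuous.* The measure $\mu_1$ is a multiple of $m_1$. By (7.2) and (7.4), $\mu$ is then a multiple of $m$. Lemma 7.1 gives $jG=c'm$ for some finite $c'\ge0$. Hence $j(Gf_0)=c'=j(Gh_Y)$ for every $Y$. By (7.6) and dominated convergence, $j(Gh_Y)\to0$. So $j(Gf_0)=0$, and $j=0$.

The extension returns to $\infty$ because $\zeta<\infty$ almost surely. ∎

## 8. Oscillation at infinity

It remains to prove Theorem 2.2(4) and Theorem 2.3(3). We first show that there is $c>0$ with

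$$\mathrm P_x\big(Z_{\tau_{I(x)}}/x\le-1\big)\ge c,\qquad|x|\ge1.\tag{8.1}$$

Take a smooth $\psi:\mathbb R\to[0,1]$ which is $0$ on $[-1,\infty)$ and $1$ on $(-\infty,-2]$. Put $u=\psi(\cdot/x)$. By Assumption B, $\mathcal Lu\gtrsim\sigma^\alpha|x|^{-\alpha}$ on $I(x)$. So, by (4.5) and (3.4),

$$\mathrm E_xu(Z_{\tau_{I(x)}})\gtrsim|x|^{-\alpha}\int\ell(x,y)\,\frac{dy}{w(y)}\asymp1 .$$

This proves (8.1).

Apply (8.1) at each time $\tau_n$. By Lévy's zero–one law, the event in (8.1) occurs after $\tau_n$ for infinitely many $n$, almost surely. Since $|Z_{\tau_n}|\ge n$, this proves Theorem 2.2(4).

Now start a continuous extension from $\infty$. As $\infty$ is left immediately, $T_R\downarrow0$ and $|Z_{T_R}|\to\infty$ as $R\to\infty$. Let $\eta$ be the first entrance time of $(-\infty,0)$. The strong Markov property and (8.1) give

$$c\,\mathrm P_\infty\big(T_R<\eta,\ Z_{T_R}\ge1\big)\le\mathrm P_\infty\big(\eta<\infty,\ Z_\eta\in\mathbb R,\ |Z_\eta|\ge|Z_{T_R}|\big).$$

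As $R\to\infty$, the left side tends to $c\,\mathrm P_\infty(\eta>0)$ and the right side tends to $0$. So $\eta=0$ almost surely. By symmetry, positive values also occur at arbitrarily small times. Since $Z_t\to\infty$ in $\overline{\mathbb R}$ as $t\downarrow0$, Theorem 2.3(3) follows. ∎

## Appendix A. Well-posedness and a recurrence lemma

*Proof of Proposition 2.1.* Fix $I=(-n,n)$. The proof of Theorem 2.4 applies after any stopping time $T$. For every solution and bounded $f$ it gives

$$\mathrm E\Big[\int_T^{\tau_I}f(Z_t)\,dt\,\Big|\,\mathcal F_T\Big]=G_If(Z_T)\quad\text{on }\{T<\tau_I\}.$$

The function $G_I1$ is bounded. Iterating, for small $\lambda$,

$$\mathrm E\Big[\int_T^{\tau_I}e^{-\lambda(t-T)}f(Z_t)\,dt\,\Big|\,\mathcal F_T\Big]=\sum_{k\ge0}(-\lambda)^kG_I^{k+1}f(Z_T).$$

By analytic continuation and uniqueness of Laplace transforms, the process killed at $\tau_I$ is strong Markov, with a transition function that does not depend on the solution. Letting $n\to\infty$ gives uniqueness and the strong Markov property.

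For existence, make $\sigma$ and $\rho$ constant on each side of $[-n,n]$. The resulting operator maps $C_c^\infty$ into $C_0$ and satisfies the positive maximum principle. Its martingale problem has a càdlàg solution by [11, Theorem 4.5.4], which is conservative because the coefficients are bounded. By uniqueness, these solutions are consistent up to the times $\tau_n$. They can therefore be patched together as in [11, Section 4.6].

Finally, a test function shows that a passage from $[-n,n]$ to the complement of $(-n-1,n+1)$ takes time at least some $\varepsilon_n>0$, with conditional probability at least $1/2$. So only finitely many such passages occur in finite time. Hence $|Z_t|\to\infty$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$. ∎

The following lemma is standard, and we include the short proof.

**Lemma A.1.** *Suppose $G(x,A)=\infty$ for all $x$ and all $A$ of positive Lebesgue measure. Then $\zeta=\infty$ almost surely, every open interval is hit almost surely, and every bounded Borel $v$ with $P_tv=v$ for all $t$ is constant.*

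*Proof.* Put $Q=U_1$, so that $G=\sum_{n\ge1}Q^n$. By Theorem 2.4 and the hypothesis, each $Q(x,\cdot)$ is equivalent to Lebesgue measure.

Let $v\ge0$ be bounded with $Qv\le v$, and let $c>0$. Then $v_c=v\wedge c$ satisfies $Qv_c\le v_c$ and $G(v_c-Qv_c)\le c$. Hence $Qv_c=v_c$ almost everywhere. If $\{v\ge c\}$ has positive measure, then $Qv_c(x)=c$ for some $x$, which forces $v\ge c$ almost everywhere. So $v$ is almost everywhere constant.

Taking $v=1$ shows that $\mathrm P_x(\zeta<\infty)=0$ for almost every $x$. The Markov property at small times extends this to every $x$. The hitting probability $v$ of an open interval equals $1$ on that interval, hence almost everywhere, and so $v\ge Qv=1$ everywhere. Finally, a bounded invariant function is almost everywhere constant and satisfies $v=Qv$, so it is constant. ∎

## References

1. S. Baguley, L. Döring and A. E. Kyprianou. General path integrals and stable SDEs. *J. Eur. Math. Soc.* 26 (2024).
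2. S. Baguley, L. Döring and Q. Shi. The structure of entrance and exit at infinity for time-changed Lévy processes. arXiv:2410.07664.
3. R. M. Blumenthal. *Excursions of Markov Processes*. Birkhäuser, 1992.
4. R. M. Blumenthal, R. K. Getoor and D. B. Ray. On the distribution of first hits for the symmetric stable processes. *Trans. Amer. Math. Soc.* 99 (1961), 540–554.
5. B. Böttcher. An overshoot approach to recurrence and transience of Markov processes. *Stochastic Process. Appl.* 121 (2011).
6. K. Burdzy, Z.-Q. Chen, D. Marshall and K. Ramanan. Obliquely reflected Brownian motion in nonsmooth planar domains. *Ann. Probab.* 45 (2017).
7. K. Burdzy and D. Marshall. Hitting a boundary point with reflected Brownian motion. *Séminaire de Probabilités XXVI* (1992), 81–94.
8. T. Carleman. Über die Abelsche Integralgleichung mit konstanten Integrationsgrenzen. *Math. Z.* 15 (1922).
9. J. B. Garnett. *Bounded Analytic Functions*. Academic Press, 1981. (For the Schwarz–Pick, Privalov and Helson–Szegő theorems.)
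10. L. Döring and A. E. Kyprianou. Entrance and exit at infinity for stable jump diffusions. *Ann. Probab.* 48 (2020); arXiv:1802.01672.
11. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
12. W. Feller. The parabolic differential equations and the associated semi-groups of transformations. *Ann. of Math.* 55 (1952), 468–519.
13. C. Foucart, P.-S. Li and X. Zhou. Time-changed spectrally positive Lévy processes started from infinity. *Bernoulli* 27 (2021).
14. M. Fukushima and H. Tanaka. Poisson point processes attached to symmetric diffusions. *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).
15. J. H. B. Kemperman. The oscillating random walk. *Stochastic Process. Appl.* 2 (1974), 1–29.
16. A. E. Kyprianou and A. R. Watson. Potentials of stable processes. *Séminaire de Probabilités XLVI* (2014).
17. P.-S. Li, X. Yang and X. Zhou. A general continuous-state nonlinear branching process. *Ann. Appl. Probab.* 29 (2019).
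18. P.-S. Li, Y. Shiozawa and J. Wang. Explosion criteria for Lévy-driven SDEs and applications to SPDEs. arXiv:2609.21954.
19. M. V. Menshikov, D. Petritis and A. R. Wade. Heavy-tailed random walks on complexes of half-lines. arXiv:1610.00881.
20. K. D. Sakalyuk. Abel's generalized integral equation. *Dokl. Akad. Nauk SSSR* 131 (1960).
21. C. Profeta and T. Simon. On the harmonic measure of stable processes. *Séminaire de Probabilités XLVIII* (2016), 325–345.
22. L. C. G. Rogers. Itô excursion theory via resolvents. *Z. Wahrsch. Verw. Gebiete* 63 (1983).
23. L. C. G. Rogers. Brownian motion in a wedge with variable skew reflection. *Trans. Amer. Math. Soc.* 326 (1991), 227–236.
24. B. A. Rogozin and S. G. Foss. Recurrency of an oscillating random walk. *Theory Probab. Appl.* 23 (1978).
25. S. G. Samko, A. A. Kilbas and O. I. Marichev. *Fractional Integrals and Derivatives*. Gordon and Breach, 1993. (Section 30 treats the equations of [8, 20].)
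26. N. Sandrić. Recurrence and transience property for a class of Markov chains. *Bernoulli* 19 (2013); arXiv:1203.0447.

## Glossary of notation

| Notation | Description | Location |
|---|---|---|
| $\sigma,\rho,\theta$ | scale, positivity parameter, phase | §2 |
| $\omega,w,\Phi$ | radial, boundary and holomorphic weights | §2, §3 |
| $S,\bar S,m$ | scale function, its tail, speed measure | (2.2) |
| $\Sigma,N,\kappa$ | Feller's integrals, local quantity | §2 |
| $\ell,k,k^*$ | local, Green and compensated kernels | §3, §4.3 |
| $U_\lambda,\bar U_\lambda$ | resolvents of $Z$ and of an extension | §4.2, §5 |
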